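\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cond}[thm]{Condition}

\newcommand{\D}{\mathfrak{D}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\head}{\mathsf{head}}
\newcommand{\tail}{\mathsf{tail}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\sm}{\setminus}

\title{Menger's theorem in arbitrary digraphs with finitary and cofinitary matroid constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joó proved the Erdős--Menger theorem for countable digraphs with a finitary matroid constraint on the ingoing edges of each vertex, and asked whether finitarity is needed. We prove the theorem for all direct sums of a finitary and a cofinitary matroid. The digraph may have any cardinality, and both the ingoing and the outgoing edges of every vertex may be constrained. In addition, finitely many of the matroids may be nearly finitary or duals of nearly finitary matroids. For unrestricted matroids the statement is false, as we deduce from a recent counterexample to the Packing/Covering Conjecture.
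\end{abstract}

\section{Notation}

We write $Z+e$ and $Z-e$ for adding and removing one element, and $\triangle$ for symmetric difference. Digraphs $D=(V,A)$ may have any size and may have parallel edges. Paths are finite and directed, and a ray is an infinite directed path with a first vertex. The edges entering and leaving $R\subseteq V$ form the sets $\inn(R)$ and $\out(R)$. The edges used by a path-system $\PP$ form the set $A(\PP)$, and $\PP$ is called independent if $A(\PP)$ is.

Matroids are meant in the sense of \cite{BDKPW}. A matroid is \emph{finitary} if its circuits are finite and \emph{cofinitary} if its cocircuits are finite. We call it \textbf{admissible} if it is the direct sum of a finitary and a cofinitary matroid. The finite circuits of a matroid $L$ are the circuits of its \emph{finitarization}, and $L$ is \emph{nearly finitary} if every base of the finitarization becomes $L$-independent after removing finitely many elements. A set is \emph{independent over} $Z$ if it is independent in $L/Z$. The fundamental circuit of $a$ with respect to $T$ is $C(a,T)$. We use the following standard facts.
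\begin{enumerate}[label=(F\arabic*)]
\item In an admissible matroid all bases of a set $Z$ have the same cardinality $r(Z)$. (For two bases $B,B'$ of a cofinitary matroid, $B\sm B'$ and $B'\sm B$ are bases of a finitary minor of the dual.)
\item A set $I\subseteq Z$ spans $Z$ in $L$ iff $Z\sm I$ is independent in $L^*$ over the complement of $Z$.
\item Let $T$ be independent, let $a_1,\dots,a_n\in\spn(T)\sm T$, and let $b_i\in T\cap C(a_i,T)$ with $b_j\notin C(a_i,T)$ for $i<j$. Replacing the $b_i$ by the $a_i$ yields an independent set with the same span.
\item In a finitary matroid, $J$ is \emph{skew} to $X$ if $X\cap\spn(Z\cup J)\subseteq\spn(Z)$ for all $Z\subseteq X$. This relation is symmetric, has finite character, and depends only on the spans of $J$ and $X$.
\end{enumerate}
For elementary submodels, stationary subsets of $[H(\theta)]^{<\lambda}$, Fodor's lemma for them, and the collapse $\mathrm{Col}(\omega,\kappa)$ we refer to \cite{Jech}.

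\section{Introduction}

Erdős conjectured that the complementary slackness form of Menger's theorem holds in all digraphs. Aharoni \cite{A87} confirmed this for countable digraphs, and Aharoni and Berger confirmed it in general.

\begin{thm}[Aharoni and Berger \cite{AB}]\label{t:AB}
For every digraph and all vertices $s\neq t$ there is a system of edge-disjoint $s\to t$ paths from each of which one edge can be selected so that the selected edges cover all $s\to t$ paths.
\end{thm}

Building on the polymatroidal flows of Lawler and Martel \cite{LM}, Joó added matroid constraints to the countable case.

\begin{thm}[Joó \cite{J17}]\label{t:Joo}
Let $D$ be countable, let $s\ne t$, and let $\mathcal M=\bigoplus_v\mathcal M_v$, where $\mathcal M_v$ is a finitary matroid on $\inn(v)$. Then there is an $\mathcal M$-independent system of edge-disjoint $s\to t$ paths from each of which one edge can be selected so that the $\mathcal M$-span of the selected edges covers all $s\to t$ paths.
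\end{thm}

His paper ends with three questions: whether countability can be dropped, whether the outgoing edges can be constrained too, and whether finitarity can be dropped. The last one is our main concern. Without finitarity, an increasing union of independent path-systems need not be independent, so the limit steps in \cite{J17} break down. We admit cofinitary constraints, and remove the other two restrictions at the same time.

\begin{thm}\label{t:main}
Let $D=(V,A)$ be a digraph of any cardinality and let $s\neq t\in V$. For $v\in V$ let $\mathcal M_v$ and $\mathcal N_v$ be admissible matroids on $\inn(v)$ and $\out(v)$, with direct sums $\mathcal M$ and $\mathcal N$. Then there are a system $\PP$ of edge-disjoint $s\to t$ paths, independent in both $\mathcal M$ and $\mathcal N$, and disjoint sets $C_{in},C_{out}$ whose union consists of one edge from each path of $\PP$, such that $\spn_{\mathcal M}(C_{in})\cup\spn_{\mathcal N}(C_{out})$ covers all $s\to t$ paths.
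\end{thm}

\begin{cor}\label{c:nearly}
Theorem \ref{t:main} remains true if finitely many of the matroids $\mathcal M_v,\mathcal N_v$ are nearly finitary, or duals of nearly finitary matroids, instead of being admissible.
\end{cor}

Some hypothesis on the matroids is necessary. Given matroids $M_i$ on a set $E$, take for each $e\in E$ an edge $s\to v_e$ and edges $(e,i)$ from $v_e$ to $t$. Put $\bigoplus_i M_i$ on $\inn(t)$ and free matroids everywhere else. Suppose that the conclusion of Theorem \ref{t:Joo} holds, and let $E_c$ be the set of those $e$ for which $s\to v_e$ is selected. The selected edges entering $t$ give disjoint spanning sets of the restrictions of the $M_i$ to $E\sm E_c$. The last edges of the other paths cover $E_c$ by sets that are independent in the respective $M_i$ over $E\sm E_c$. This is the conclusion of the Packing/Covering Conjecture of Bowler and Carmesin \cite{BC}, which fails for a pair of matroids on a countable set by \cite[Theorem 1]{OAI}. Hence finitarity cannot simply be deleted from Theorem \ref{t:Joo}, even at the single vertex $t$.

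The closest earlier results concern this special case and the case of parallel $s\to t$ edges, which is matroid intersection. Joó proved Nash-Williams' intersection conjecture for countable finitary matroids \cite{J21}, and then intersection and Packing/Covering for countable admissible matroids \cite{J24}. Intersection of a finitary with a cofinitary matroid is due to Aigner-Horev, Carmesin and Fröhlich \cite{ACF}. The preprint \cite{Alam} announces both conjectures for finitary matroids of any size, and \cite{vdZ} announces unrestricted intersection, in conflict with \cite{OAI}. In these special cases the paths have bounded length, whereas we have to keep flow from escaping along rays. Our proof uses none of these results, nor Theorems \ref{t:AB} and \ref{t:Joo}.

It does borrow ideas. Waves come from \cite{A87,AZ}, and the augmenting paths from \cite{LM}. Dualizing the cofinitary part, and letting a sequence of augmentations stabilize on the reachable set, come from \cite{J21,J24}. Using Fodor's lemma to find ``popular'' objects goes back to \cite{A84,AB}, and decomposition along elementary submodels is as in \cite{Sou}.

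It is convenient to let each edge be constrained at one end only. A \textbf{network} $\D$ consists of a loopless digraph, vertices $s\ne t$ with $\inn(s)=\out(t)=\varnothing$, and a matroid $L$ on $A$ given as a direct sum of \textbf{blocks}. Each block is designated as finitary or as cofinitary, and has that property. It is also designated as an \emph{in-block}, whose edges all enter one vertex, or as an \emph{out-block}, whose edges all leave one vertex. This vertex is the \emph{owner} of the block, and the other end of an edge is its \emph{far end}. We require that $s$ and $t$ are never far ends. An edge is \emph{free} if it alone forms a finitary block of rank one. A \emph{cut} is a set $R$ with $s\in R\subseteq V-t$. The \textbf{complementarity conditions} for a path-system $\PP$ and a cut $R$ are the following.

\begin{cond}\label{cond}
$A(\PP)\cap\inn(R)=\varnothing$, and $A(\PP)\cap\out(R)$ spans $\out(R)$ in $L$.
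\end{cond}

In the setting of Theorem \ref{t:main}, delete the loops, the edges entering $s$ and the edges leaving $t$, and subdivide the other edges. Put $\mathcal N$ on the first halves and $\mathcal M$ on the second halves. This is a network. If an independent system satisfies Condition \ref{cond}, then each of its paths leaves $R$ exactly once. The first and second halves on which this happens give $C_{out}$ and $C_{in}$. So Theorem \ref{t:main} follows from the theorem below.

\section{Main result}

\begin{thm}\label{t:net}
Every network has an independent system of edge-disjoint $s\to t$ paths and a cut that satisfy the complementarity conditions.
\end{thm}

After some preparation we prove this for countable networks. We then show that removing an elementary submodel creates no new obstruction, which lets us assemble a solution from countable pieces.

\subsection{Waves}

For a block $C$ and a cut $R$, let $C^R$ be the set of edges of $C$ whose far end is in $R$. For cuts $R\subseteq R'$ we define a network $\D[R,R']$, the \textbf{slice}. Identify $R$ to $s$ and $V\sm R'$ to $t$. Delete the in-blocks owned in $R$ and the out-blocks owned outside $R'$. Of any other block $C$ keep only $C^{R'}\sm C^R$, after contracting $C^R$ if $C$ is an in-block and $C\sm C^{R'}$ if it is an out-block. If the owner $v$ of $C$ lies in $R'\sm R$, add $r(C^R)$ free edges $s\to v$ in the first case and $r(C\sm C^{R'})$ free edges $v\to t$ in the second. These are the \emph{dummy edges} of $C$.

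We abbreviate $\D[R]=\D[\{s\},R]$ and $\D/R=\D[R,V-t]$. Since rank is additive, a slice of a slice is the corresponding slice of $\D$. Reversing all edges and swapping $s$ and $t$ turns networks into networks, so each statement has a mirror image.

A \textbf{$t$-linkage} is a system of edge-disjoint $s\to t$ paths that spans $\inn(t)$ and is independent in all blocks not owned by $t$. Its mirror image is an \textbf{$s$-linkage}. Either can be made independent by dropping paths. A cut $R$ is a \textbf{wave} if $\D[R]$ has a $t$-linkage, and a \textbf{co-wave} if $\D/R$ has an $s$-linkage.

\begin{lem}\label{l:union}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $(R_i)_{i\le\gamma}$ is a continuous increasing chain of cuts with $R_0=\{s\}$, and each $\D[R_i,R_{i+1}]$ has a $t$-linkage $\WW_i$, then $\D[R_\gamma]$ has a $t$-linkage.
\item If $\D[Q]$ has a $t$-linkage, then so does $\D[R,R\cup Q]$ for every cut $R$.
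\end{enumerate}
In both cases the new linkage uses only non-dummy edges that the given ones use, and it retains all of these that enter $t$ in the new slice.
\end{lem}

\begin{proof}
(a) Let $C$ be an in-block with owner $v\notin R_k$. By induction on $k$, the edges of $C$ used by the $\WW_i$ with $i<k$ span $C^{R_k}$. If $v\in R_{k+1}$, choose a base among them and match it with the dummy edges of $C$ in the $k$-th slice.

Let $C$ be an out-block with owner $u$. The edges of $C$ used by $\WW_i$ are independent over $C\sm C^{R_{i+1}}$. Hence their union over $i$ is independent over $C\sm C^{R_\gamma}$: given a circuit, consider the least $i$ involved. So if $u\in R_{k+1}\sm R_k$, then the edges of $C$ used by the $\WW_i$ with $i>k$, together with the dummy edges of $C$ in $\D[R_\gamma]$, can be injected into the dummy edges of $C$ in the $k$-th slice.

Now start with an edge entering $t$ in $\D[R_\gamma]$ that is dummy or used by some $\WW_i$. Trace its path backwards, passing to the matched path of an earlier slice until the original $s$ is reached. This takes finitely many steps, and the resulting paths form a $t$-linkage.

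(b) Let $F$ be the edge set of the given linkage and let $C$ be an in-block with owner in $Q\sm R$. Choose a maximal $I\subseteq F\cap C$ that is independent over $C^R$. In $L/I$ the remaining edges of $F\cap C$ are independent and spanned by $C^R$, so there are at most $r(C^R)$ of them. Replace them by distinct dummy edges of $C$. Now every path whose last edge has its tail in $Q\sm R$ has a terminal segment that is an $s\to t$ path of the new slice. Out-blocks are contracted less than before and have no more dummy edges than before. After dropping the paths with superfluous dummy edges we have a $t$-linkage.
\end{proof}

By Lemma \ref{l:union}, the union $R$ of all waves is a wave, and $\D/R$ is \textbf{loose}, meaning that its only wave is $\{s\}$. Suppose that $R$ is also a co-wave, and take independent linkages on both sides. In an in-block $C$ with owner outside $R+t$, the first linkage uses a base of $C^R$, which can replace the dummy edges of $C$ in the second. The mirror image applies to out-blocks. This joins the two linkages into an independent system satisfying Condition \ref{cond}. So \emph{it suffices to prove that every loose network has an $s$-linkage}.

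A \emph{spare edge} at $v\ne s,t$ is an additional free edge $v\to t$. A network is \textbf{hindered} if for some wave $R$ and some $v\in R-s$, the slice $\D[R]$ with a spare edge at $v$ has a $t$-linkage. Loose networks are unhindered. If $\D$ is unhindered and $R$ is a wave, then every independent $t$-linkage of $\D[R]$ is an $s$-linkage. Otherwise an unspanned edge leaving $s$, followed by a spare edge, could be added to it.

The next lemma lets us recognize waves from finite data.

\begin{lem}\label{l:crit}
In a countable network, let $F\subseteq A$ span $\inn(t)$ and be independent in all out-blocks. Suppose that each finite subset of $F$ lies in a finite $F'\subseteq F$ with
\[ |F'\cap\out(v)|\le r(F'\cap\inn(v))\qquad\text{for all }v\ne s,t. \]
Then there is a $t$-linkage.
\end{lem}

\begin{proof}
Write $F$ as an increasing union of such sets $F_n$. For $v\neq s,t$ choose increasing bases $I_n(v)$ of $F_n\cap\inn(v)$, and a map $\pi$ that injects $F_n\cap\out(v)$ into $I_n(v)$ for every $n$. Iterating $\pi$ from an edge of $F_n\cap\inn(t)$, we stay in $F_n$ and never repeat an edge, so we reach $s$. After shortening, we have edge-disjoint $s\to t$ paths ending with all edges of $F\cap\inn(t)$.

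Outside the blocks of $t$, these paths can contain a circuit only in a cofinitary in-block of a \emph{hub}, by which we mean a vertex other than $s,t$ on infinitely many of them. From each path that meets a hub keep only the part after its last hub $y$. We supply these parts one at a time with initial segments of distinct original paths through $y$. Whenever a chosen segment contains an edge $e$ of a cofinitary in-block, fix a cocircuit through $e$ in that block with the edges of earlier segments deleted. Forbid the other edges of this cocircuit for later segments. Only finitely many edges are forbidden at any time, so the process can continue. A circuit in a cofinitary in-block of a hub would now meet the cocircuit of its earliest edge in exactly one element, which is impossible. Shorten the resulting walks to paths.
\end{proof}

\subsection{Augmenting paths}

Let $A_c$ be the union of the cofinitary blocks, and let $K$ be the \emph{finitary} matroid obtained from $L$ by dualizing them. Put $Z^\sharp=Z\triangle A_c$. Then $B$ is a base of $L$ iff $B^\sharp$ is a base of $K$. Finitary in-blocks and cofinitary out-blocks are \textbf{positive}, and the other blocks are \textbf{negative}.

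Let $Z$ be a subset of a block $C$. We say that $F$ \textbf{fits} $Z$ if $C$ is an in-block and $F\cap Z$ spans $Z$ in $L$, or $C$ is an out-block and $F\cap Z$ is $L$-independent over $C\sm Z$. By (F2) this means that
\[
\begin{cases}
F^\sharp\cap Z\text{ spans }Z\text{ in }K&\text{if $C$ is positive,}\\
F^\sharp\cap Z\text{ is $K$-independent over }C\sm Z&\text{if $C$ is negative.}
\end{cases}
\]
All out-blocks, and the in-blocks owned outside $R$, are called \emph{$R$-active}. The edge set of a $t$-linkage of $\D[R]$ fits $C^R$ for every $R$-active block $C$.

Let $T$ be $K$-independent and let $F\subseteq B:=T^\sharp$. The edges in $F$ are \emph{used} and those in $B\sm F$ are \emph{available}. The \textbf{residual digraph} has node set $V\cup A$ and the following arcs.
\begin{enumerate}[label=(A\arabic*)]
\item $\tail(e)\to e$ for $e$ in an in-block, and $e\to\head(e)$ for $e$ in an out-block.
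\item $\tail(e)\to e\to\head(e)$ for available $e$.
\item $\head(e)\to e\to\tail(e)$ for used $e$.
\item For $a\in\spn_K(T)\sm T$ and $b\in C_K(a,T)-a$, the arc $a\to b$ if their block is positive, and $b\to a$ if it is negative.
\end{enumerate}
An arc of type (A4) enters $B$ in an in-block and leaves $B$ in an out-block.

Let $\Pi$ be a residual path from a vertex $u$ to a vertex $w$ with no shortcut of type (A4). To \textbf{augment} along $\Pi$, we switch membership in $T$ for the ends of its (A4)-arcs. We also switch membership in $F$ for all edges on $\Pi$ except the available ends of those arcs.

\begin{lem}\label{l:aug}
After augmentation, $T$ is $K$-independent with unchanged span and $F\subseteq T^\sharp$. The differences between in-degrees and out-degrees change as if a $u\to w$ path had been added to $F$. An edge that is not on $\Pi$ and sends no (A4)-arc to $\Pi$ keeps its outgoing (A4)-arcs.
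\end{lem}

\begin{proof}
The claim about $T$ is (F3). Between consecutive vertices, $\Pi$ does one of three things. It passes through a single edge by (A2) or (A3). Or it runs $\tail(x)\to x\to y$ in an in-block, with $x\notin B$ and $y\in B$, and continues to $\tail(y)$ or $\head(y)$ according as $y$ is used or available. Or it does the mirror image of this in an out-block. In each case the claims about $F$ are immediate.

Let $a$ be an edge as in the last sentence, with an outgoing (A4)-arc. In a positive block, $C_K(a,T)$ is untouched. In a negative block, the (A4)-arcs from $a$ go to the other elements of $\spn_K(T)\sm\spn_K(T-a)$. None of these enters $T$, so $\spn_K(T-a)$ is unchanged.
\end{proof}

\begin{lem}\label{l:closed}
Let $B$ be a base of $L$ and let $F\subseteq B$ be the edge set of a system of edge-disjoint $s\to t$ paths. Suppose that the set $U$ of nodes reachable from $s$ does not contain $t$, and put $H=U\cap V$.
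\begin{enumerate}[label=(\alph*)]
\item No used edge enters $H$, and $B\cap\out(H)$ is used and spans $\out(H)$. Thus the initial segments of the paths yield a $t$-linkage of $\D[H]$.
\item After augmenting along a shortest path from $s$ to some $v\in H-s$, the same holds for the new $B$ and $F$, and we obtain a $t$-linkage of $\D[H]$ with a spare edge at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) we use only that no arc leaves $U$. By (A3), no used edge enters $H$. The absence of leaving (A4)-arcs means that $B\cap U$ spans $C\cap U$ for in-blocks $C$, and that $B\sm U$ spans $C\sm U$ for out-blocks $C$. If $C$ is an in-block owned outside $H$, then $C^H\subseteq U$ by (A1). The edges of $B\cap U\cap C$ are used by (A2), and they lie in $C^H$ by (A3). If $C$ is an out-block owned in $H$, then $C\sm C^H$ avoids $U$ by (A1). The edges of $(B\cap C)\sm U$ are used by (A2), and they lie outside $C^H$ by (A3). This proves (a), where the used edges leaving $H$ in out-blocks not owned by $s$ become the dummy edges.

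For (b), note that $B$ changes by finitely many exchanges inside $U$, which preserves the two spanning statements. Every other new arc ends at an edge of the path, at the tail of a newly used edge, or at the head of a newly available edge, and all of these lie in $U$. So still no arc leaves $U$. The new $F$ consists of $s\to t$ paths, one $s\to v$ path and finitely many cycles, and the proof of (a) applies.
\end{proof}

\begin{lem}\label{l:one}
If $\D^+$ arises from a loose network $\D$ by adding a free edge $g$ leaving $s$, then $\D^+[R]$ has an $s$-linkage for every wave $R$ of $\D^+$.
\end{lem}

\begin{proof}
Let $R\ne\{s\}$ and take an independent $t$-linkage of $\D^+[R]$. It uses $g$, as $\D$ is loose. Extend its other edges to a base $B$ of the matroid of $\D[R]$, and drop the path through $g$. Exactly one available edge enters $t$. If $t$ were reachable from $s$, augmenting would show that $R$ is a wave of $\D$. So Lemma \ref{l:closed} yields a wave $H$ of $\D$, and $H=\{s\}$. Hence no available edge leaves $s$, and the original linkage is an $s$-linkage.
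\end{proof}

\subsection{Countable networks}

\begin{prop}\label{p:count}
Every countable loose network has an $s$-linkage. Consequently, so does every countable unhindered network.
\end{prop}

The second sentence follows from the first, applied to $\D/R$ for the largest wave $R$, and from the mirror image of Lemma \ref{l:union}(a). For the rest of this subsection $\D$ is countable and loose. We first build an approximate solution, which may contain rays and infinite circuits.

\begin{lem}\label{l:tower}
There are cuts $H_0\subseteq H_1\subseteq\cdots$ with union $H_\infty$, and a system $\QQ$ of edge-disjoint paths and rays starting at $s$, with edge set $F_0$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every cut that becomes a wave after adding finitely many free edges leaving $s$ is contained in some $H_n$.
\item No member of $\QQ$ lies inside a single $H_n$, and all edges of $F_0$ have their tails in $H_\infty$.
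\item $F_0\cap C^{H_n}$ is independent for every $n$ and every cofinitary in-block $C$, and $F_0$ is independent in all other blocks.
\item $F_0$ spans the cofinitary blocks of $s$. For a finitary block $C$ of $s$, the set $F_0\cup(C\sm C^{H_n})$ spans $C$ for every $n$.
\end{enumerate}
\end{lem}

\begin{proof}
We recursively add free edges $g_0,g_1,\dots$ leaving $s$, making every vertex other than $s,t$ the head of infinitely many of them. Let $\D_n=\D+g_0+\dots+g_{n-1}$ and let $H_n$ be its largest wave. Then (i) holds. The network $\D_n/H_n$ is loose, so by Lemmas \ref{l:union}(b) and \ref{l:one} the slice $\D_{n+1}[H_n,H_{n+1}]$ has an independent $s$-linkage $\PP_n$.

Let $C$ be an out-block with owner in $H_{k+1}\sm H_k$, and put $C^+=C\sm C^{H_{k+1}}$. Let $G_C$ consist of the edges of $C^+$ that are used by some $\PP_m$ or are copied in the following way. We reserve infinitely many steps $n>k$ for $C$. If at such a step some $x\in C\sm C^{H_n}$ is not spanned by the edges put into $G_C$ so far, we let $g_n$ be a \emph{copy} of $x$, that is, an edge with the same head. If this always happens, then $G_C$ has infinite rank. Otherwise $G_C$ spans some $C\sm C^{H_n}$, and then it spans $C^+$ because the $\PP_m$ are $s$-linkages. Either way $r(G_C)=r(C^+)$. Match the dummy edges of $C$ in the $k$-th slice with a base of $G_C$.

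If $C$ is an in-block, then the edges of $C^{H_n}$ used by the $\PP_m$ are independent for each $n$. If its owner lies in $H_{k+1}\sm H_k$, inject those in $C^{H_k}$ into the dummy edges of $C$ in the $k$-th slice.

In each block $C$ of $s$, take the edges used by the $\PP_m$ together with a base of $C\sm C^{H_\infty}$. This set is independent, as in the proof of Lemma \ref{l:union}(a), and together with any $C\sm C^{H_n}$ it spans $C$. If $C$ is cofinitary, the set is a base. Indeed, its complement is a union of bases of the successive minors of $K$ along the chain $C^{H_0}\subseteq C^{H_1}\subseteq\dots\subseteq C^{H_\infty}\subseteq C$.

Starting from these edges, follow the $\PP_m$ forwards. Pass from one slice to a later one through the matchings, and replace copies by their originals. This is possible whenever we arrive in $H_\infty$, since all edges leaving $s$ in the slices that are dummy or of the form $g_n$ are used. So we either stop outside $H_\infty$ or get a ray that meets infinitely many slices. Properties (ii)--(iv) follow.
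\end{proof}

Call the finitary blocks of $s$ and the cofinitary in-blocks \emph{open}. A \textbf{state} consists of a $K$-independent set $T$, a subfamily of $\QQ$ whose members and edges are called \emph{pending}, and a finite set $E$ of non-pending edges with equal in- and out-degree at each vertex other than $s,t$. Writing $B=T^\sharp$, and $F$ for the set of edges that are pending or in $E$, we require that
\begin{itemize}
\item $B\cap\out(s)\subseteq F\subseteq B$;
\item each edge not $K$-spanned by $T$ lies in a finitary block of $s$ or is a used edge of a cofinitary in-block.
\end{itemize}
In the initial state all of $\QQ$ is pending and $E=\varnothing$. Its set $T_0$ agrees with $F_0$ on the finitary blocks of $s$, and is a $K$-base of the unused edges on each cofinitary in-block. On the other blocks, $T_0^\sharp$ is a base of $L$ containing $F_0$. By (iii) and (iv),
\begin{equation}\label{e:open}
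T_0\cup(C\sm C^{H_n})\text{ spans $C$ in $K$, for every open block $C$ and every $n$.}
\end{equation}

We only consider states with $T_0\subseteq\spn_K(T)$. In these, \emph{finite subsets of $B$ are $L$-independent}. To see this, it suffices to consider a finite $Z\subseteq B$ in a cofinitary in-block $C$. In $K$, the set $C\sm Z$ spans $T_0\cap C$, hence $C\sm F_0$, hence $C\sm(Z\cap F_0)$. The last set spans $C$ by (ii) and (iii).

\begin{lem}\label{l:run}
Given a state $(T,E)$, a finite $T^0$ with $E\sm A_c\subseteq T^0\subseteq T$, an edge $e$ and some $Q\in\QQ$, there is a state $(T',E')$ with no new pending members such that $T^0\subseteq T'$, $E\subseteq E'$, $T+e\subseteq\spn_K(T')$, and $Q$ is not pending.
\end{lem}

\begin{proof}
Put $Z_0=T^0\cup E$. Form $\D'$ by contracting $Z_0\cap B$ and deleting $Z_0\sm B$ in $L$, and then putting back the edges of $(Z_0\cap B)\sm E$ as free edges. Our state induces a state of $\D'$ with empty finite part. Each later state of $\D'$ gives a state of $\D$ when $T^0$ and $E$ are added back. We work in $\D'$, and omit from the residual digraph the arcs (A3) at pending edges.

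\smallskip\noindent\emph{The run.}
A \emph{request} is a pending member of $\QQ$, or a non-pending edge $z$ that is not $K$-spanned by $T$. In the first case its \emph{roots} are its edges and its vertices other than $s$. In the second case the root is $z$. If $t$ is reachable from the roots, we \emph{serve} the request by taking a shortest such path $\Pi$ and acting as follows.
\begin{itemize}
\item Suppose that the request is a member of $\QQ$. Then $\Pi$ starts at one of its vertices or at one of its edges $y$, and in the latter case we prefix $\head(y)$ to $\Pi$. No other pending edge is on $\Pi$, since pending edges have no outgoing arcs in in-blocks and no ingoing arcs in out-blocks. Move the initial segment up to the first vertex of $\Pi$ into $E$, drop the rest of the member, and augment.
\item If $z$ leaves $s$, add $z$ to $T$ and to $E$, and augment along the rest of $\Pi$.
\item If $z\in E$, move $z$ from $E$ to $T$ and augment along the rest of $\Pi$. Now $E$ contains a path from $\head(z)$ to $t$; discard it.
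\end{itemize}
Finally, extend $T$ by unused edges of cofinitary in-blocks until it spans all of them. We obtain a state, the span of $T$ has not decreased, and the request is gone for good.

Order $\QQ\cup A$ in type at most $\omega$. At each stage serve the first request that can be served, if there is one. Call a request \emph{permanent} if it is present at all late stages. From some stage on, a permanent request cannot be served. Let $U_n$ be the set of nodes reachable at stage $n$ from the roots of the permanent requests for which this stage has been reached. Then $t\notin U_n$, and the path $\Pi$ chosen at stage $n$ avoids $U_n$, apart from a prefixed vertex.

A discarded path avoids $U_n$ as well. Its first vertex $\head(z)$ sends an arc to $z$, so it is outside $U_n$. No old edge of $E$ enters $U_n\cap V$, and the head of a new one lies on $\Pi$ or sends an arc to $\Pi$. So the vertices of the discarded path are outside $U_n$, and by (A3) so are its edges.

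By Lemma \ref{l:aug}, all arcs starting in $U_n$ therefore survive, and $U_n\subseteq U_{n+1}$. An edge in $U_n$ changes its status at most once more, namely when it ceases to be pending. Put $U=\bigcup_nU_n$ and $W=(U\cap V)+s$. Let $B_U$ and $F_U$ be the sets of edges in $U$ that are eventually in $B$ and eventually used, respectively. The edges of $F_U$ have their tails in $W$.

\smallskip\noindent\emph{$W$ is a wave of $\D'$.}
First, $B_U$ fits $C\cap U$ for every block $C$. A positive block is always spanned, and the fundamental circuit of an edge of $U_n$ lies in $U_n$. In a negative block, an edge that is never spanned is a root of a permanent request. So each edge outside $U$ is spanned at all late stages $n$, and by (A4) it is then spanned by $T\sm U_n$. As $K$ is finitary, both assertions follow.

If $C$ is an in-block owned outside $W$, then $C^W\subseteq U$ and $B_U\cap C\subseteq F_U$. If $C$ is an out-block, then $C\cap U\subseteq C^W$. Hence $F_U$ fits $C^W$ for all $W$-active blocks $C$. We apply Lemma \ref{l:crit} in $\D'[W]$ to $F_U$ together with all dummy edges, and it remains to check the inequality.

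Let $C$ be an out-block with owner $u\in W-s$, and let $Z\subseteq C\sm C^W$ be finite and independent. We claim that at all late stages $n$ at least $|Z|$ edges of $E\cap C$ lie outside $U_n$. Let $P_n$ be the set of pending edges of $C$. These independent sets decrease, and $Z$ is independent over $\bigcap_nP_n\subseteq F_U$. If all members of a decreasing sequence of independent sets span an edge, then so does their intersection, by uniqueness of fundamental circuits. Induction on $|Z|$ thus shows that $Z$ is independent over $P_n$ for large $n$. On the other hand $B\cap C$ is a base, so $B\sm U_n$ spans $Z$ by (A4). Hence $(B\cap C)\sm U_n$ has at least $|Z|$ non-pending edges. They are not available once $u\in U_n$, which proves the claim.

Given finitely many edges of $F_U$ and finitely many dummy edges, take a late stage $n$. Let $F'$ consist of these dummy edges, $E\cap U_n$, and long enough initial segments of finitely many permanently pending members of $\QQ$. Every edge of $E$ with head in $U_n$ lies in $U_n$, and finite subsets of $B$ are independent. Together with the claim, this gives the inequality of Lemma \ref{l:crit}.

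\smallskip\noindent\emph{There are no permanent requests.}
The matroids of $\D$ and $\D'$ differ by the deletion and contraction of finitely many edges. Hence, after dropping finitely many paths, a $t$-linkage of $\D'[W]$ becomes an independent system in $\D[W]$ over which $\inn(t)$ has finite rank. Finitely many new free edges leaving $s$ complete it to a $t$-linkage. By (i), $W\subseteq H_n$ for some $n$. By (ii), no member of $\QQ$ is permanently pending.

Now consider an edge of $\D$ that is never $K$-spanned. Either it is a permanent request, and then its far end is in $W$. Or it belongs to the finite set $Z_0\cap A_c$. In that case it is in $F_0$, as $T_0$ spans all other cofinitary edges, and so its far end is in $H_\infty$. Thus for large $n$, all never spanned edges of an open block $C$ lie in $C^{H_n}$. By \eqref{e:open} there are none. So a sufficiently late state is as required.
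\end{proof}

\begin{proof}[Proof of Proposition \ref{p:count}]
Apply Lemma \ref{l:run} repeatedly, going through all edges $e$ and all $Q\in\QQ$. After each application enlarge $T^0$ by $E\sm A_c$ and by a finite subset of $T$ that spans $e$. The union of the sets $T^0$ is a base of $K$, so it corresponds to a base $B_\infty$ of $L$. All the sets $E$ lie in $B_\infty$. An edge of $B_\infty\cap\out(s)$ is eventually always in $B$ and is eventually not pending, so it enters $E$. The successive differences of the sets $E$ decompose into $s\to t$ paths and cycles, and these paths form an $s$-linkage.
\end{proof}

\subsection{Removing an elementary submodel}

Fix an infinite $\kappa$ and a regular $\theta>\kappa^+$. From now on networks have size at most $\kappa$ and lie in $H(\theta)$. A network has a property \textbf{virtually} if it has it after forcing with $\mathrm{Col}(\omega,\kappa)$. There the network is countable, and its matroid is determined by the finite circuits of $K$. As the forcing is weakly homogeneous, this does not depend on the generic filter. For the same reason, a subset of a ground model set that is definable in the extension from ground model parameters lies in the ground model.

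For $X\subseteq A$, let $\D{\upharpoonright}X$ and $\D-X$ be the networks with edge sets $X$ and $A\sm X$ that correspond to $K{\upharpoonright}X$ and $K/X$. For a model $\MM$ we write $X_\MM=A\cap\MM$.

\begin{lem}\label{l:split}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $\D\in\MM\prec H(\theta)$ and $X=X_\MM$. If $I\in\MM$ is independent in $\D$, then $I\cap X$ is independent in $\D{\upharpoonright}X$. If $H,\WW\in\MM$ and $\WW$ is a $t$-linkage of $\D[H]$, then its paths outside $\MM$ form a $t$-linkage of $(\D-X)[H]$.
\item Let $(X_i)_{i\le\gamma}$ be continuous and increasing with $X_0=\varnothing$. A union of bases of the networks $(\D-X_i){\upharpoonright}(X_{i+1}\sm X_i)$ is a base of $\D{\upharpoonright}X_\gamma$. The same holds for independent sets and for $s$-linkages.
\end{enumerate}
\end{lem}

\begin{proof}
If $T\in\MM$ is a base of $K$, then $T\cap X$ spans $X$ by elementarity. So $T\cap X$ and $T\sm X$ are bases of $K{\upharpoonright}X$ and $K/X$, which gives the first claim of (a). It also shows that if $I,Z\in\MM$ and $I$ is $K$-independent over $Z$, then $I\sm X$ is $K$-independent over $Z\cup X$. Spanning passes from $K$ to $K/X$ trivially. By (F2), both kinds of statement pass from $L$ to the matroid of $\D-X$. Now identify, inside $\MM$, the dummy edges of each block $C$ with a base of $C\sm C^H$, and note that a path of $\WW$ lies in $\MM$ as soon as one of its edges does. This proves (a).

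Part (b) holds for bases because $K$ is finitary. Independent sets extend to bases, and an independent $s$-linkage lies in a base whose edges leaving $s$ are all used.
\end{proof}

\begin{prop}\label{p:key}
Let $\lambda\le\kappa^+$ be regular and uncountable. Let $S\subseteq[H(\theta)]^{<\lambda}$ be a stationary set of models $\MM\prec H(\theta)$ with $\D\in\MM$ and $|\MM|\subseteq\MM\cap\lambda\in\lambda$.
\begin{enumerate}[label=(\alph*)]
\item If $\D-X_\MM$ is hindered for all $\MM\in S$, then $\D$ is hindered.
\item If $\D-X_\MM$ is virtually hindered for all $\MM\in S$, then $\D$ is virtually hindered.
\end{enumerate}
\end{prop}

The two proofs begin in the same way. In case (b), waves and linkages are taken in the extension, while stationarity always refers to the ground model.

Let $\MM\in S$ and $X=X_\MM$. Since $\D-X$ is hindered, some slice $(\D-X)[R]$ has a $t$-linkage inside a base $B$ such that an available edge leaves $s$. No available edge enters $t$, so Lemma \ref{l:closed} yields a wave $H\ne\{s\}$ of $\D-X$. Call any wave arising in this way \emph{flexible} for $\MM$. Let $\Lambda(H)$ be the union of the sets $C^H\sm X$ over the positive $H$-active blocks $C$.

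An \textbf{option} of $\MM$ is a pair $(H,\WW)$, where $H$ is flexible and $\WW$ is a $t$-linkage of $(\D-X)[H]$, possibly with one spare edge. By Lemma \ref{l:closed}(b), there is an option with a spare edge at any given vertex of $H-s$. The set
\[ T(\WW)=A(\WW)^\sharp\cap\Lambda(H) \]
spans $\Lambda(H)$ in $K/X$. The finite subsets of the sets $T(\WW)$ are the \textbf{offers} of $\MM$. Let $Y$ be the set of vertices that lie in a flexible wave of stationarily many $\MM\in S$. By homogeneity, $Y$ and the sets of offers belong to the ground model.

For finite $Z\subseteq A$ put $\cl_0(Z)=\spn_K(Z)$. Let $x\in\cl_{n+1}(Z)$ if stationarily many $\MM\in S$ have an offer $J$ with $x\in\cl_n(Z\cup J)$. Put $\cl=\bigcup_n\cl_n$. As the non-stationary ideal is $\sigma$-complete,
\begin{equation}\label{e:cl}
x\in\cl(Z)\iff\text{stationarily many $\MM$ have an offer $J$ with }x\in\cl(Z\cup J).
\end{equation}
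The operator $\cl$ is monotone and has the following properties.
\begin{itemize}
\item If $y\in\cl_n(Z)$ and $x\in\cl(Z+y)$, then $x\in\cl(Z)$.
\item If $x\in\cl_n(Z+y)\sm\cl(Z)$, then $y\in\cl(Z+x)$.
\item If $x\in\cl_n(Z)$, then $x\in\cl_n(Z\cap C)$, where $C$ is the block of $x$.
\end{itemize}
For $n=0$ these follow from the properties of $\spn_K$ and the fact that $\cl(Z)$ depends only on $\spn_K(Z)$. For the induction step, apply the hypothesis to $Z\cup J$ and use \eqref{e:cl}. In the second property, \eqref{e:cl} also shows that only a non-stationary set of models have an offer $J$ with $x\in\cl(Z\cup J)$.

So $\cl$ determines a finitary matroid $K'$, which is the direct sum of its restrictions to the blocks. By Fodor's lemma and \eqref{e:cl}, we may discard a non-stationary part of $S$ and assume for every $\MM\in S$ that
\begin{equation}\label{e:fodor}
H\cap\MM\subseteq Y\text{ for all flexible }H,\quad\text{and all offers are $K'$-skew to }X_\MM.
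\end{equation}

\begin{lem}\label{l:flex}
For every option $(H,\WW)$, the set $T(\WW)$ spans $\Lambda(H)$ in $K'$.
\end{lem}

\begin{proof}
Let $B$ and $U$ be the base and the reachable set that define $H$, and let $\WW_0$ be the linkage from Lemma \ref{l:closed}(a). We first show that $T(\WW_0)$ spans $\Lambda(H)$ in $K'$. It contains the part of $\Lambda(H)$ in out-blocks owned outside $H$. Let $\Lambda$ be the rest. Then $B^\sharp\cap\Lambda\subseteq T(\WW_0)$, and each $a\in\Lambda\sm B^\sharp$ lies in $U$ by (A1)--(A3).

We show that $B^\sharp\cap\Lambda$ spans $a$ in $K'$, by induction on the distance from $s$ to $a$. A shortest path enters $a$ from a vertex $w$. Augment along its part up to $w$, obtaining a base $B_a$ and a linkage with a spare path ending at $w$ (trivial if $w=s$). The set $T_a=B_a^\sharp\cap\Lambda$ spans $\Lambda$ in $K/X$, and its new elements are closer to $s$ than $a$ is.

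If $a$ is in an in-block, then $w=\tail(a)$, and we extend the spare path by $a$. If $a$ is in an out-block and is used by a non-spare path, then $w=\head(a)$. We then replace the part of that path up to $w$ by the spare path. In the remaining case we drop the spare path. In every case we get an option $\WW'$ with $T_a+a\subseteq T(\WW')$. By \eqref{e:fodor}, $T_a+a$ is $K'$-skew to $X$. Since $T_a\cup X$ spans $a$, so does $T_a$ in $K'$, and the induction is complete.

As $T(\WW_0)$ is $K'$-skew to $X$, so is $\Lambda(H)$. Hence every subset that spans $\Lambda(H)$ in $K/X$ spans it in $K'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}(a)]
We build a continuous chain $(\MM_\alpha)_{\alpha\le\lambda}$ with $\MM_0=\varnothing$. For successor $\alpha$ we choose $\MM_\alpha\in S$, containing $K'$ and everything chosen earlier, together with an option $(H_\alpha,\WW_\alpha)$. Write $X_\alpha=A\cap\MM_\alpha$, $X_{\lambda+1}=A$ and $A_\alpha=X_{\alpha+1}\sm X_\alpha$. Put $\Lambda_\alpha=\Lambda(H_\alpha)$, $T_\alpha=T(\WW_\alpha)$ and $T^*=\bigcup_\alpha(T_\alpha\cap A_\alpha)$. By bookkeeping we arrange the following.
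\begin{enumerate}[label=(R\arabic*)]
\item Every edge of $X_\lambda$ that $T^*$ spans in $K'$ is also spanned by $T^*$ in $K$.
\item $\WW_1$ has a spare edge, and for each $v\in(Y\cap\MM_\lambda)-s$ there are $\lambda$ many $\alpha$ such that $\WW_\alpha$ has a spare edge at $v$.
\end{enumerate}
Indeed, there are only $\lambda$ tasks, and an instance $x\in\cl_n(Z)$ of (R1) is settled by $n$ consecutive choices of a model and an offer.

Let $R_\alpha=\{s\}\cup\bigcup_{\beta\le\alpha}H_\beta$ and $R=R_\lambda$. We construct a $t$-linkage of $\D[R]$ with a spare edge. By Lemma \ref{l:split}(a), each $H_\beta$ with $\beta\le\alpha$ is a wave of $\D-X_\alpha$. Unite these waves by Lemma \ref{l:union}. If $\alpha$ is a successor, take $H_\alpha$ first, with its spare edge if it has one. Take the others in increasing order. This gives a $t$-linkage $\VV_\alpha$ of $(\D-X_\alpha)[R_\alpha]$, which we choose in $\MM_{\alpha+1}$ if $\alpha<\lambda$.

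Let $\VV$ consist of the paths of $\VV_\alpha$ lying in $\MM_{\alpha+1}$, for $\alpha<\lambda$, and of all paths of $\VV_\lambda$. From these we omit the paths whose last edge is an edge of $D$ with head in $R$. Call an edge of $A_\alpha$ \emph{extra} if it is in an $R$-active in-block and its tail is in $R\sm R_\alpha$. By \eqref{e:fodor} such tails lie in $Y\cap\MM_\lambda$, and there are at most $\lambda$ extra edges. Let $F$ consist of the extra edges and the edges of $D$ used by $\VV$.

By Lemma \ref{l:split}, $F$ is independent in the in-blocks owned in $R$. We check that it fits $C^R$ for each $R$-active block $C$. If $C$ is negative, then $F^\sharp\cap C^R\cap A_\alpha$ is $K$-independent over $X_\alpha\cup(C\sm C^R)$ for every $\alpha$, which suffices.

Let $C$ be positive. By Lemma \ref{l:flex}, elementarity and (R1), $T^*$ spans $\Lambda_\alpha\cap A_\alpha$ in $K$. As $T_\alpha\cup X_\alpha$ spans $\Lambda_\alpha$, a $K$-base of $\Lambda_\alpha$ over $T_\alpha$ has size less than $\lambda$, and so there is one inside $A_\alpha$. Thus $T_\alpha\cup T^*$ spans $\Lambda_\alpha$ in $K$. By the last sentence of Lemma \ref{l:union}, within $C$ we have $T^*\subseteq F^\sharp$ and
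\[ T_\beta\subseteq F^\sharp\cup\bigcup_\alpha(\Lambda_\alpha\cap A_\alpha)\cup\bigcup_{\gamma<\beta}\Lambda_\gamma . \]
By induction on $\beta$, the set $F^\sharp\cap C^R$ spans all $\Lambda_\beta\cap C$ in $K$. The other edges of $C^R$ belong to $F^\sharp$ by construction.

It remains to supply the dummy edges of $\D[R]$ and the extra edges with paths. For this we reuse the paths of $\VV$ that end with a dummy or spare edge. Let $u\in R-s$. Let $\rho$ be the number of dummy edges at $u$ in $\D[R]$, and for $u\in R_\alpha$ let $\rho_\alpha$ be their number in $(\D-X_\alpha)[R_\alpha]$. Then
\[ \rho\le\rho_\alpha+|X_\alpha\cap\out(u)|. \]
The corresponding $\rho_\alpha$ paths of $\VV_\alpha$ all belong to $\VV$ if $\rho_\alpha<\lambda$ or $\alpha=\lambda$. Otherwise at least $|\MM_{\alpha+1}|$ of them do.

If $u\in Y\cap\MM_\lambda$, then $\VV_\lambda$ and (R2) provide $\rho+\lambda$ paths, which is enough. Otherwise no extra edge leaves $u$. Let $\alpha$ be least with $u\in\MM_{\alpha+1}$, or let $\alpha=\lambda$ if there is none. Then $X_\alpha\cap\out(u)=\varnothing$, and $u\in R_\alpha$ by \eqref{e:fodor}. Let $\gamma\ge\alpha$ be least such that $\rho_\gamma<\lambda$ or $\gamma=\lambda$. The indices from $\alpha$ to $\gamma$ provide at least $\rho_\gamma+|X_\gamma\cap\out(u)|\ge\rho$ paths. In both cases the spare path of $\VV_1$ is not needed, so $\D$ is hindered.
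\end{proof}

In case (b) the linkages do not belong to the ground model, so later models do not split them. Instead we use that the network is now countable.

\begin{proof}[Proof of Proposition \ref{p:key}(b)]
We work in the extension, and enumerate $V$ and $A$. We choose models $\MM_1\in\MM_2\in\cdots$ from $S$ with options $(H_j,\WW_j)$, called \emph{layers}, and we gradually \emph{decide} edges. At any moment there are finitely many layers and decided edges. Each new model contains all edges decided so far and all vertices considered so far. The linkage $\WW_1$ has a spare edge at a vertex $v_0$, which we put into $\MM_2$.

Let $\Gamma_j$ be the set of edges outside $\MM_j$ with far end in $H_j$. Suppose that there are $n$ layers at present, and put $R_n=\bigcup_{j\le n}H_j$. Consider an edge with far end in $R_n$. Its \emph{level} is the largest $j\le n$ such that it lies in $\Gamma_j$, and it is \emph{on} if $\WW_j$ uses it. If there is no such $j$, it is on iff it lies in an in-block. An edge is \emph{true} if it is on and in a finitary block, or not on and in a cofinitary block. Only edges with far end in $R_n$ get decided. A decided edge lies in all later models, so its level and status are final.

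Let $R=\bigcup_jH_j$. All edges with far end in $R$ will be decided. Let $F$ be the set of those that are on. Then $F$ fits $C^R$ for each negative $R$-active block $C$. Indeed, the true edges of level $j$ are $K$-independent over $C\sm\Gamma_j$, a set which contains $C\sm C^R$ and all edges of smaller level, and no edge of $C$ without a level is true.

We proceed in rounds. Suppose that there are $n$ layers when round $m$ starts. Let $Z$ consist of all decided edges and of those among the first $m$ edges whose far end is in $R_n$. For $v\in R_n-s$ among the first $m$ vertices, let $k_v$ be the minimum of $m$ and the number of dummy edges at $v$ in $\D[R_n]$. Let $k_v=0$ for other $v$, and then add one to $k_{v_0}$. We shall decide a finite superset of $Z$ so that the following hold.
\begin{enumerate}[label=(V\arabic*)]
\item The edges of $Z$ in positive $R_n$-active blocks are $K$-spanned by true decided edges.
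\item The set $F'$ of decided edges that are on satisfies $|F'\cap\out(v)|+k_v\le r(F'\cap\inn(v))$ for all $v\neq s$.
\end{enumerate}
This will finish the proof. By (V1), $F$ also fits $C^R$ for the positive $R$-active blocks. By (V2), Lemma \ref{l:crit} applies to $\D[R]$ with a spare edge at $v_0$.

For $v\in R_n\sm(Y+s)$, let $j(v)$ be the largest $j\le n$ with $v\in H_j$. By \eqref{e:fodor}, $v\notin\MM_i$ whenever $v\in H_i$. Hence the edges leaving $v$ that are on have level at most $j(v)$. Those of smaller level lie in out-blocks $C$ of $v$, outside $C^{H_{j(v)}}$. They are independent over $C\sm C^{R_n}$, since those of level $i$ are independent over $C\sm C^{H_i}$. Therefore
\begin{quote}
$(*)$ their number plus $k_v$ is at most the number of paths of $\WW_{j(v)}$ that end with a dummy or spare edge at $v$.
\end{quote}

For $j=1,\dots,n$ in turn we enlarge $Z$ by finitely many edges of level at least $j$. In step $j$ we also define independent sets $I_v\subseteq\inn(v)$ for the vertices with $j(v)=j$.
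\begin{enumerate}
\item For each $e\in Z\cap\Lambda(H_j)$ of level $j$, add a finite subset of $T(\WW_j)$, within the block of $e$, that spans $e$ in $K'$. It exists by Lemma \ref{l:flex}.
\item For each $v$ with $j(v)<j$, consider the edges of $I_v$ of level $j$ in cofinitary in-blocks $C$. Exchange them one by one for edges of $\WW_j$ in the same block, keeping $I_v$ independent, and add the new edges to $Z$. This is possible since $\WW_j$ spans $C\cap\Gamma_j$ in $L$.
\item Choose a finite $\PP_j\subseteq\WW_j$ containing the paths through all edges of $Z$ of level $j$ that are on. For each $v$ with $j(v)=j$, use $(*)$ to include one path ending with a dummy or spare edge at $v$ for each edge of $Z$ of smaller level that leaves $v$ and is on, and $k_v$ more such paths. Add the edges of $D$ on these paths to $Z$, and let $I_v=A(\PP_j)\cap\inn(v)$.
\end{enumerate}
At the end, $|I_v|$ is at least $k_v$ plus the number of edges of $Z$ that leave $v$ and are on. By downward induction on the level, the true edges of $Z$ span in $K'$ the edges mentioned in (V1), and also the edges of the sets $I_v$ that lie in finitary in-blocks. All other edges of the sets $I_v$ are on.

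Decide $Z$. By the definition of $K'$, finitely many new layers, each with one offer, turn these finitely many spanning relations into relations of $K$. As each such layer is added, we decide its offer and the edges of its paths that meet the offer. Then, for each $v\in Y-s$, we add $|Z\cap\out(v)|+k_v$ further layers with a spare edge at $v$, and decide the edges of their spare paths. Now (V1) holds. Call the paths decided in the new layers \emph{new}.

To verify (V2), first let $v\in Y$. The new paths that pass through $v$, or end with a spare edge at $v$, enter $v$ by an independent set of edges, by Lemma \ref{l:split}. There are enough of them. Next let $v\in R_n\sm Y$, and suppose that $k_v>0$ or that $v$ is an end of an edge of $Z$. By \eqref{e:fodor} no new layer contains $v$, and $r(F'\cap\inn(v))\ge|I_v|$ suffices. Any other vertex is left only by new paths of a single layer, and these enter it by independent edges.
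\end{proof}

\subsection{Assembling the pieces}

\begin{lem}\label{l:assemble}
Let $\mathcal C$ be either the class of unhindered networks or the class of virtually unhindered networks. If every member of $\mathcal C$ virtually has an $s$-linkage, then every member of $\mathcal C$ has an $s$-linkage.
\end{lem}

\begin{proof}
Take a regular $\Theta$ much larger than $\theta$. All models in this proof are elementary submodels of $H(\Theta)$ containing $\kappa$ and $\theta$. Call such a model $\MM$ \emph{good} if $|\MM|\subseteq\MM\cap\lambda\in\lambda$ for some regular uncountable $\lambda\in\MM$ with $\lambda\le\kappa^+$. If $\MM$ is good and $\D\in\mathcal C\cap\MM$, then $\D-X_\MM\in\mathcal C$. Otherwise $\MM\cap H(\theta)$ would belong to the set $S$ of all models as in Proposition \ref{p:key} whose removal takes $\D$ out of $\mathcal C$. Since $S\in\MM$, the set $S$ would be stationary, contradicting that proposition.

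We prove by induction on infinite $\mu\le\kappa$ the following statement. For every $\D\in\mathcal C$ and every $Z\subseteq H(\Theta)$ with $|Z|\le\mu$, there is a model $\MM\supseteq Z\cup\mu\cup\{\mu,\D\}$ of size $\mu$ such that $\D{\upharpoonright}X_\MM$ has an $s$-linkage. Such a model is good, with $\lambda=\mu^+$. The case $\mu=\kappa$, $Z=A$ proves the lemma.

For $\mu=\omega$ any countable model containing these objects will do. Take a generic filter over its transitive collapse. The resulting extension contains a base and an $s$-linkage inside it for the collapsed network, which is a copy of $\D{\upharpoonright}X_\MM$ up to isolated vertices. Being a base of a finitary matroid is absolute, so this is an actual $s$-linkage.

For $\mu>\omega$, build a continuous chain $(\MM_i)_{i<\mathrm{cf}\,\mu}$ of sets of size less than $\mu$, with $\MM_0=\varnothing$, whose union contains $Z\cup\mu\cup\{\mu,\D\}$. Obtain $\MM_{i+1}\supseteq\MM_i+\D$ by applying the induction hypothesis to $\D-X_{\MM_i}$. This is legitimate provided that the models at limit stages are good. If $\mu$ is regular, ensure that $\mu\in\MM_1$ and that $\MM_{i+1}$ contains all ordinals up to $\sup(\MM_i\cap\mu)$; then $\lambda=\mu$ works. If $\mu$ is singular, take a continuous increasing sequence of cardinals $\nu_i\ge\mathrm{cf}\,\mu$ converging to $\mu$. Put all $\nu_i$ into $\MM_1$ and let $|\MM_{i+1}|=\nu_{i+1}$; then $\lambda=\nu_i^+$ works. The union of the chain is as required, by Lemma \ref{l:split}(b).
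\end{proof}

\begin{proof}[Proof of Theorem \ref{t:net}]
By Proposition \ref{p:count}, applied in the extension, a virtually unhindered network virtually has an $s$-linkage. By Lemma \ref{l:assemble}, every virtually unhindered network therefore has an $s$-linkage in the ground model.

Now let $\D$ be unhindered. In the extension it has a smallest co-wave $R$, by the mirror image of Lemma \ref{l:union}. By homogeneity, $R$ lies in the ground model. The reverse of $\D[R]$ is virtually loose, so it has an $s$-linkage by the previous paragraph. In other words, $R$ is a wave in the ground model. As $\D$ is unhindered, $\D[R]$ has an $s$-linkage. In the extension $\D/R$ has one too, and hence so does $\D$, by the mirror image of Lemma \ref{l:union}(a).

Thus every unhindered network virtually has an $s$-linkage. A second application of Lemma \ref{l:assemble} shows that it has one in the ground model. In particular every loose network has an $s$-linkage, which we have seen to be sufficient.
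\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nearly}]
Subdivide as before to get a matroid $L$ with finitely many exceptional blocks. Replace each nearly finitary one by its finitarization, and treat the others dually. Theorem \ref{t:net} gives a system $\PP$ and a cut $R$ for the modified matroid.

In an exceptional block of the first kind, $A(\PP)$ becomes $L$-independent after removing finitely many edges, and its edges leaving $R$ still span $\out(R)$. In a block of the second kind, $A(\PP)$ is $L$-independent, and by (F2) its edges leaving $R$ span $\out(R)$ up to finite rank. So after dropping finitely many paths we have an $L$-independent system with edge set $F$ such that no edge of $F$ enters $R$, and $\out(R)$ has finite rank $d$ over $F\cap\out(R)$.

The proofs of Lemma \ref{l:aug} and of the first sentence of Lemma \ref{l:closed}(a) work for arbitrary matroids if no block is dualized. Extend $F$ to a base, augment along a shortest path from $s$ to $t$, discard cycles, and repeat. Each step changes finitely many edges and raises the net flow out of $R$ by one. By independence there can be at most $d$ steps. When $t$ is no longer reachable, Lemma \ref{l:closed}(a) gives the complementarity conditions.
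\end{proof}

\section{Open problems}

We do not know whether infinitely many of the matroids in Theorem \ref{t:main} may be nearly finitary. The proof of Corollary \ref{c:nearly} then needs infinitely many repairs, and these may interfere with each other. More generally, take a class of matroids that is closed under minors, duals and direct sums and contains the admissible ones. If Packing/Covering holds for this class, must Theorem \ref{t:main} hold for it too? Finally, forcing enters our argument only as a tool, and it would be interesting to have a proof without it.

\end{document}
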